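\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Beckett--Gray Codes in All Large Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Beckett--Gray code is a cyclic listing of all subsets of an $n$-element set in which each subset arises from the previous one by adding an element, or by removing the element that has been present longest. Examples have been published only for $n\in\{1,2,5,6,7,8\}$. We prove that Beckett--Gray codes exist for every sufficiently large $n$. This settles the existence problem of Cooke, North, Dewar, and Stevens in all but finitely many dimensions.
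\end{abstract}

\maketitle

\section{Introduction}

Let $Q_n$ be the graph whose vertices are the subsets of $[n]=\{1,\ldots,n\}$, two subsets being adjacent when they differ in one element. A cyclic Gray code is a Hamilton cycle of $Q_n$. Such cycles are easy to find, and a much-studied question is which restrictions can be imposed on the order in which the elements change~\cite{knuth,mutze}.

One restriction is that no element should change twice in quick succession. Goddyn and Gvozdjak~\cite{gg} constructed Gray codes in which two changes of the same element are always at least $n-3\log_2n$ steps apart.

Another comes from Samuel Beckett's play \emph{Quad}, in which the actors enter and leave one at a time, and the actor who leaves is always the one who has been on stage longest. Cooke, North, Dewar, and Stevens~\cite{cnds} call a Gray code that obeys this rule a Beckett--Gray code. For example, $\emptyset,\{1\},\{1,2\},\{2\}$ is such a code for $n=2$. By computer search they showed that there is no cyclic code for $n=3,4$, enumerated the codes for $n=5,6$, and found examples for $n=7,8$. The case $n=8$ had been posed by Knuth. Sawada and Wong~\cite{sw} found thousands of further codes for $n=7$. Cooke et al.\ asked for a construction, or a nonconstructive proof of existence, for larger $n$, and M\"utze's survey~\cite{mutze} lists the problem as open for $n\geq9$.

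We show that these codes exist in all large dimensions.

\subsection*{Queue Cycles}
We identify $Q_n$ with $\F^n$, and call the elements of $[n]$ \emph{coordinates}. A \emph{queue} is a word over $[n]$ with no repeated letter, and its vertex is the set of its letters. In one step, either a new letter \emph{enters} at the end of the word, or the first letter \emph{exits}.

\begin{definition}
A \emph{queue path} is a sequence of queues with distinct vertices, each obtained from the previous one by a step. A \emph{queue cycle} is a cyclic sequence with the same properties. A \emph{Beckett--Gray code} is a queue cycle that visits all of $Q_n$.
\end{definition}

\subsection*{Main Result}

\begin{theorem}\label{thm:main}
There is $n_0$ such that $Q_n$ has a Beckett--Gray code for every $n\geq n_0$.
\end{theorem}

The value of $n_0$ given by the proof is enormous. We do not settle the dimensions $9\leq n<n_0$.

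\section{Main Techniques and Ideas}

\subsubsection*{Short cycles}
Flipping all coordinates in some order, and then again in the same order, gives a queue cycle of length $2n$. When $n$ is a power of two, a linear construction partitions $Q_n$ into such cycles; this goes back to Ramras~\cite{ramras}, see also~\cite{bgmv}. For other $n$ divisibility rules this out. We instead take a linear quotient $G$ of $Q_n$, and cover almost all of $G$ by disjoint cycles of length $n$ that use each generator a fixed number of times. They lift to short queue cycles in $Q_n$.

\subsubsection*{Selectors}
Interchanging an entrance with an adjacent exit changes one vertex of a queue cycle, and no other queue. From this operation we build \emph{selectors}: families of paths that can be made to cover any one of a few given vertices. We plant a network of selectors in the short cycles. By the max-flow min-cut theorem, it can release any sufficiently scattered set of vertices in a region called the \emph{highway}, and cover the leftover vertices instead. This is a form of the absorption method~\cite{rrs}, close in spirit to Montgomery's distributive absorption~\cite{mont}.

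\subsubsection*{Merging}
As in many Gray code constructions, for instance~\cite{mnw}, we merge the cycles along a spanning tree. The difficulty is that a queue remembers the order of its letters, so our connecting paths need about $n^2$ vertices to pass from one cycle to another. We therefore first merge cycles that have the same order, by a local switch, until all cycles have superpolynomial length. We then connect these through the highway, with paths whose total size equals the number of leftover vertices.

\section{Proof of Theorem~\ref{thm:main}}

Throughout, $n$ is large and $\lambda=\lceil\log_2n\rceil$. We write $|x|$ for Hamming weight. A set of vertices is \emph{balanced} if half of them have even weight.

\begin{remark}\label{rmk:equiv}
A path in $Q_n$ has an \emph{entrance word} $E$ and an \emph{exit word} $X$, which list the coordinates that it adds and removes. If it starts at the vertex of a queue $\alpha$, then it is a queue path from $\alpha$ to $\beta$ exactly when $\alpha E=X\beta$. Call two paths \emph{equivalent} if they have the same ends, the same entrance word, and the same exit word. A subpath of a queue cycle can thus be replaced by an equivalent one without affecting the queues elsewhere. Equivalence is preserved by reversing both paths, and by complementing all their vertices.

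An \emph{isometric cycle} is one with flip sequence $\pi\pi$, where $\pi$ is an ordering of $[n]$. It is a queue cycle, in which each queue lists its letters in the order of their next flips.
\end{remark}

\begin{notation}
Let $q$ be the power of two with $\lambda^6\leq q<2\lambda^6$, and let $k=\lambda^6$. Put
\[
V=S\oplus T\oplus A\oplus B,\qquad U=\F^k\oplus\Gamma,\qquad G=V\oplus U.
\]
Here $S=\F^{63}$ and $T=\F^3$, the spaces $A$ and $B$ are copies of $\F^{\log_2q}$, and $\Gamma$ is a space whose dimension is an absolute constant, fixed in Section~\ref{sec:factor}. The unit vectors of $T$ are $t_1,t_2,t_3$, and those of $\F^k$ are $u_1,\ldots,u_k$. Subscripts denote components, as in $g_V$ or $v_A$.
\end{notation}

\begin{definition}[Generators]
The \emph{neutral generators} of $G$ are the unit vectors of $V$, the vector $t_1+t_2$, and the vectors $t_3+u$ with $u$ a unit vector of $U$. The \emph{generators of type $A$} and \emph{of type $B$} are the vectors of weight at least $2$ in $A$ and in $B$. Paths in $G$ are paths in the Cayley graph of these $O(q)$ generators.

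A \emph{labeling} assigns a generator to each coordinate, so that the \emph{class} of coordinates with any given label has size at least $n^{0.9}$. Coordinates inherit the types of their labels. A labeling extends to a linear surjection $h\colon Q_n\to G$. We say that a vertex $x$ lies \emph{over} $h(x)$ and over $h(x)_V$, and has \emph{position} $h(x)_U$.
\end{definition}

\begin{definition}[Halves, lines, and the highway]
The \emph{lower half} of $V$ is $\{v:|v_S|\leq21\}$, and the \emph{upper half} is its complement. The \emph{lines} are the cosets of $B$ in the lower half and the cosets of $A$ in the upper half. Accordingly, $B$ or $A$ is the \emph{space} of the line. Let
\[
H=\{v:1\leq|v_S|\leq21,\ |v_B|\leq10\}\cup\{v:|v_S|\geq22,\ |v_A|\leq10\}.
\]
The \emph{highway} is the set of vertices over $H$.
\end{definition}

\begin{definition}[Ports and bridges]
A \emph{port} is a step $x\to x'$ of a queue cycle such that $x$ and $x'$ lie over points of $T$, and in both queues all letters of type $A$ precede all letters of type $B$. A vertex $x$ is \emph{good} if at least $32$ of the $63$ classes of unit vectors of $S$ have at least half of their coordinates outside $x$.

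A \emph{bridge} with \emph{base} $x$ is a pair of ports $x\to x'$ and $y\to y'$ on disjoint queue cycles, such that $x$ is good, $|x+y|\leq\lambda^2$, and at most three coordinates of $x+y$ have a label $g$ with $g_V\notin T$.
\end{definition}

The first lemma provides the cycles and the absorber.

\begin{lemma}\label{lem:factor}
There exist a labeling, a family $\cC$ of disjoint queue cycles, $M=|\cC|-1$ bridges, and an even number $N\in[50n^2M,200n^2M]$ with the following properties.
\begin{enumerate}
\item The bridges form a spanning tree on $\cC$, and their bases $x_1,\ldots,x_M$ are at distance more than $\lambda^3$ from each other.
\item Let $Y=Y_1\cup\cdots\cup Y_M$ be a balanced set of $N$ highway vertices, where $|Y_i|\leq200n^2$ and $Y_i$ lies within distance $2\lambda^2$ of $x_i$. Then $\cC$ can be turned into a partition of $Q_n\setminus Y$ by replacing disjoint subpaths, which avoid the bridges, by equivalent ones.
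\end{enumerate}
\end{lemma}

The second provides the connecting paths.

\begin{lemma}\label{lem:link}
Fix a labeling, a bridge $x\to x'$, $y\to y'$, and an even number $L\in[50n^2,200n^2]$. There are disjoint queue paths from the queue at $x$ to the queue at $y'$, and from the queue at $y$ to the queue at $x'$, with $L$ interior vertices in total. All of these lie in the highway, within distance $2\lambda^2$ of $x$.
\end{lemma}

We deduce the theorem now, and prove the lemmas in the next two sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:factor}, and write $N$ as a sum of $M$ even numbers $L_i\in[50n^2,200n^2]$. Apply Lemma~\ref{lem:link} to the $i$-th bridge with $L=L_i$, and let $Y_i$ be the set of interior vertices. The sets $Y_i$ are disjoint because the bases are far apart. Each is balanced, because the two paths and the two ports form a cycle of $Q_n$. So we may assume that $\cC$ partitions the complement of $\bigcup_iY_i$.

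Now replace the two ports of each bridge by its two paths. Since the bridges form a tree, each replacement merges two queue cycles into one. We end with a single queue cycle through all vertices.
\end{proof}

\section{Proof of Lemma~\ref{lem:factor}}\label{sec:factor}

\subsection{Selectors}
Here we work in cubes on finite sets of formal \emph{directions}, which will later be identified with coordinates. A \emph{geodesic} is a path that repeats no direction.

\begin{proposition}\label{prop:selector}
Let $Z\subseteq\F^{D_0}$ be a set of at least two points of equal parity, called terminals. There are a finite set $D\supseteq D_0$, a set $W\subseteq\F^D\setminus\F^{D_0}$, and pairs $(s_i,s_i')$ of points of $W$, as follows. For all $\xi\in\F^D$ and $z\in Z$ there is a partition $R(\xi,z)$ of $W\cup\{z\}$ into geodesics, the $i$-th of which runs from $s_i$ to $s_i'$, such that:
\begin{enumerate}
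\item for fixed $\xi$ and $i$, the translates by $\xi$ of the $i$-th geodesics of $R(\xi,z)$, $z\in Z$, are equivalent;
\item $R(\xi,z)$ is unchanged when $\xi$ is complemented.
\end{enumerate}
\end{proposition}

We call this structure a \emph{selector}. In words, wherever it is placed in the cube, it can change the terminal that it covers without affecting any queue outside it.

\begin{proof}
\emph{A single pattern.} We first achieve (1) for one given $\xi$ that is constant on the new directions. By complementing $\xi$ and translating $Z$, we may assume $\xi=\emptyset$.

If $p'=p\cup\{a,b\}$ with $a,b\notin p$, then the two geodesics from $p\cup\{a\}$ to $p\cup\{b\}$ are equivalent. One passes through $p$ and the other through $p'$. We call this a \emph{hinge} with \emph{nodes} $p,p'$.

We can \emph{tie} any set $P$ of at least two points of equal parity, as follows. Introduce two pairs of new directions $\alpha_p,\beta_p$ for each $p\in P$. If necessary, introduce one more, so that the set $\Omega$ of all current directions has the parity of $P$. Join each $p$ to $\Omega$ by an increasing chain of hinges. The chain adds first $\alpha_p$, then the pairs $\beta_{p'}$ with $p'\neq p$, then everything else except $\beta_p$, and finally $\beta_p$.

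Apart from $p$ and $\Omega$, every node or end of a hinge on this chain determines $p$. Indeed, either $\alpha_p$ is the only $\alpha$-pair that it meets, or it meets several and $\beta_p$ is the only $\beta$-pair that it does not contain. So the hinges have distinct ends, and form a tree on their nodes. Given $p\in P$, let each hinge use its node farther from $p$ in this tree. This covers every point of the tie except $p$. Ties made one after another have disjoint sets of new points.

Let $j=|Z|-1$. Take new directions $a_1,\ldots,a_j,b_1,\ldots,b_j$, and a set $F$ of one or two further new directions with the parity of $Z$. Consider the geodesics from $F\cup\{b_1,\ldots,b_j\}$ that add $a_1,\ldots,a_j$ in order and remove $b_1,\ldots,b_j$ in order. They are all equivalent. Divide their points into layers by the distance from the start. The middle layer has $|Z|$ points, with the parity of $Z$. Tie each of them to its own terminal, and tie each other layer that has more than one point.

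To cover $z$, choose a geodesic through the point tied to $z$. Each tie that meets this geodesic omits the point where it does so. Each remaining tie omits its terminal. The number of new directions is at most some $\nu$ depending only on $|D_0|$.

\emph{All patterns.} Let $D_1$ consist of $D_0$ and $2\nu$ new directions. Each $\xi\in\F^{D_1}$ is constant on $\nu$ of the new directions, so the first part gives a structure for $\xi$ inside $\F^{D_1}$. We must make the ends and the covered set independent of $\xi$.

For each pair $(s,s')$ of ends that occurs for some $\xi$, take two new directions $m,m'$, and prescribe the ends $s+m$ and $s'+m'$. If the structure for $\xi$ has a path from $s$ to $s'$, prolong it by one step at each end. Otherwise add a geodesic from $s+m$ that flips $m'$, then the directions in $s+s'$, and then $m$. For each $\xi$, the paths now cover a terminal and a set $W_\xi$. Since they are geodesics with fixed ends, the numbers of even and of odd points in $W_\xi$ do not depend on $\xi$.

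Let $X=\bigcup_\xi W_\xi$, and suppose that $X\setminus W_\xi$ has $r_0$ even and $r_1$ odd points. Add $r_0$ copies of the single-pattern structure whose terminals are the even points of $X$, and $r_1$ copies whose terminals are the odd points. Give each copy its own new directions. For a pattern with restriction $\xi$ to $D_1$, let these copies cover the points of $X\setminus W_\xi$, in a way that does not depend on $z$. This gives (1). By Remark~\ref{rmk:equiv}, partitions that work for a pattern also work for its complement, which gives (2).
\end{proof}

\subsection{Construction of the Cycles}

\subsubsection{Step 1: the network}
We choose a set of points of $V$, called \emph{hubs}, which contains $H$. We also choose one further point of the lower half, called the \emph{sink}. An \emph{arc} from a hub $v$ is a set of an even number of directions, each labeled by a generator. If the labels sum to $g$, then the arc ends at $v+g_V$, which is a hub or the sink, and its \emph{shift} is $g_U$.

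Except in (N5) below, every arc has two directions, which belong to no other arc. \emph{Random} labels are uniformly random elements of the space of the line in which the arc starts. For each generator $g$ of type $A$ or $B$, fix a unit vector $e$ in its support, and call $(g,e,g+e)$ a \emph{basic triangle}.

\begin{enumerate}
\item[(N1)] A \emph{jumper} from $v$ to another point $v'$ of the same line consists of two consecutive arcs through a new hub. Its four labels are random, subject to having sum $v+v'$.

\item[(N2)] A \emph{loop} is a cycle of arcs through new hubs, with prescribed labels. The \emph{kernel loops} are
\[
(g,t_1)(g,t_1)\qquad\text{and}\qquad(g_1,t_1)(g_2,t_2)(g_3,t_1+t_2),
\]
for each generator $g\neq t_1$ and each basic triangle $(g_1,g_2,g_3)$. Their total shift is $0$. For a unit vector $u$ of $U$, the \emph{$u$-loop} is $(t_3+u,t_1)(t_3,t_1)$. Its total shift is $u$.

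\item[(N3)] The \emph{bus} contains one copy of every loop. For each line, and each unit vector $e$ that takes it to another line of the same half, it contains an arc between two new hubs in these lines, with the label $e$ and one random label. It also contains two \emph{crossing arcs} of the same form, with $e\in S$, one from each half to the other. Within each line, all these hubs are joined into a directed cycle by jumpers. Thus the bus is strongly connected through arcs of shift $0$.

\item[(N4)] A \emph{spreader} from $v$ to a point $v'$ of the same line has new hubs $c_0,\ldots,c_{\lambda^2}$ and $d_1,\ldots,d_{\lambda^2}$ in that line, with a $u_i$-loop through $d_i$. Its jumpers are $v\to c_0$, $c_{\lambda^2}\to v'$, and
\[
c_{i-1}\to c_i,\qquad c_{i-1}\to d_i,\qquad d_i\to c_i\qquad(1\leq i\leq\lambda^2).
\]
We put a spreader from each point of $H$ to the bus, and one from the bus to the sink.

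\item[(N5)] Take seven directions $f,f',e_1,\ldots,e_5$ with random labels in $B$, except that $f$ and $f'$ have the same label. From a point of the lower half, these labels span an affine space of $64$ points. The path $f,e_1,f',e_2,e_3,e_4,e_5$ from that point is called the \emph{socket}, and the other $56$ points are hubs. For each such hub, and each even set $d$ of the seven directions that leads from it to an interior point of the socket, add two consecutive arcs $(d\setminus\{f'\})\cup F$ and $(d\cap\{f'\})\cup F$ through a new hub. Here $F$ consists of one or two new directions with random labels, so that both arcs are even.
\end{enumerate}

The arcs leaving a hub $v$ involve $O(1)$ directions. Apply Proposition~\ref{prop:selector} to these directions, with $\emptyset$ and the arcs as terminals, and give the new directions random labels. Map each set of directions to $v$ plus the sum of its labels. The paths of $R(\emptyset,\emptyset)$ then become walks in $G$, called \emph{strands}, one of which passes through $v$. The socket also counts as a strand.

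The socket and all selectors of (N5) together form one \emph{device}. Every other selector is a device by itself. Devices have bounded size, and we fix $\Gamma$ so that $|\Gamma|$ is at least the number of strands in any device.

A \emph{piece} is a strand or one of the following paths.
\begin{enumerate}
\item[(P1)] For each generator $g\neq t_1$, an \emph{adjuster} with steps $t_1,g,t_1,t,t_1,g,t_1$, where $t\in\{t_2,t_3\}$ is independent of $t_1$ and $g_V$. The path $g,t_1,g,t,g,t_1,g$ has the same ends and the same points, and it trades two steps $t_1$ for two steps $g$.
\item[(P2)] For each direction of each device, $|\Gamma|$ \emph{spare edges} with the same label, in the same half as the hubs of the device.
\item[(P3)] In each half, a \emph{connector} with steps $t_1,t_3,t_1$.
\item[(P4)] A path of two steps within a line, whose midpoint is the sink.
\item[(P5)] The \emph{gate}, which starts at $0$ and takes the step $t_1$, then $11$ distinct unit vectors of $B$, $21$ of $S$, $11$ of $A$, and finally $t_1$. We also include the translate of its last edge by a further unit vector of $S$. This edge lies in the upper half. Both paths avoid $H$.
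\end{enumerate}

\begin{claim}\label{claim:place}
These choices can be made, and some strands prolonged by a step at their ends, so that:
\begin{enumerate}
\item the labels of each selector have linearly independent projections to $V$;
\item the pieces project to disjoint paths in $V$, with at most $\lambda^3$ points in each line;
\item each piece is either \emph{lower}, with both ends in the lower half and no step of type $A$, or \emph{upper}, with both ends in the upper half and no step of type $B$. The strands of a device are all lower or all upper.
\end{enumerate}
\end{claim}

\begin{proof}
A line contains $(\log\lambda)^{O(1)}$ points of $H$, and is within bounded distance of $(\log\lambda)^{O(1)}$ lines of its half. So the spreaders and the arcs between lines, with their jumpers and selectors, put $\lambda^2(\log\lambda)^{O(1)}$ points in each line. The loops of the bus, the adjusters, and the spare edges number $q\lambda^2(\log\lambda)^{O(1)}$. Distribute them evenly over the lines with $|v_S|=0$ or $|v_S|=63$, using the upper half for type $A$ and the lower half for type $B$. In total, each line receives at most $\lambda^3=o(q)$ points.

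Only the selectors at the tails of the crossing arcs leave their half. Such a selector lies in the line of its hub and in the translate of that line by $e$. Choose the line so that this translate avoids $H$ and (P5), and reserve the translate for this arc and selector. It meets each line in at most one point. Prolong any strand that ends there by another unit vector of $S$, back into its own half.

Starting from $H$ and (P5), place the remaining objects one at a time, with the selectors last. Objects of prescribed shape are translated by a random element of the space of their line. Each object has $O(1)$ new points, and each of these is uniformly distributed in a line or a reserved coset, of which only $o(q)$ points are unavailable. For a selector this holds because every point of $W$ contains a new direction. So, with probability $1-o(1)$, the new points are available and distinct, and the required independence holds. We fix such an outcome and continue.
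\end{proof}

\subsubsection{Step 2: two cycles}
Translate the strands of each device by distinct elements of $\Gamma$. This does not change their projections to $V$.

\begin{claim}\label{claim:two}
There are cycles $K_0,K_1$ in $G$ whose points together project bijectively onto $V$, and $|K_1|$ is odd. The cycle $K_0$ contains all lower pieces and has no step of type $A$. The cycle $K_1$ contains all upper pieces and has no step of type $B$.
\end{claim}

\begin{proof}
Points that lie on no piece will go to the cycle of their half. If this would make $|K_1|$ even, first add a lower piece of two unit steps in $S$ whose midpoint is in the upper half.

In each half, plan a depth-first tour of the lines, moving by unit vectors. On first reaching a line, treat each piece that starts there as follows. Use $O(1)$ steps $t_3+u$ and $t_3$ to come back to the line with the $U$-component at which the piece starts. Traverse the piece. Then use $O(1)$ neutral steps between lines of this half to come back to the line with $U$-component $0$.

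Each line is involved in at most $\lambda^4=o(q)$ of the planned steps between lines. So we can greedily realize these steps by edges whose projections are disjoint from each other and from the pieces. Each edge or piece of the tour now ends in the line where the next one starts, with the same $U$-component. Any two points of a line differ by a generator of an allowed type. Hence we can join consecutive items within their line, and pick up all unused points of the line on one visit.
\end{proof}

\subsubsection{Step 3: tiles}
The translates of $K_0$ and $K_1$ by elements of $U$ partition $G$. We join them into cycles of length $n$.

Let $w_1,\ldots,w_{2^k}$ be the reflected Gray code on $\F^k$. Recall that the cosets of $\langle u_1,\ldots,u_i\rangle$ are intervals of this list, and that $m$ consecutive steps use $u_i$ exactly $m/2^i+O(1)$ times. Also, two words that are $O(n)$ apart in the list differ in $O(\lambda)$ places.

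Let $\ell=\lambda^5$ and $p=n/|V|$. Choose an even $J$ and an integer $\mu$ with
\begin{equation}\label{eq:count}
Jn+2\mu=2^k|V|,\qquad \mu=(25+o(1))\,n^22^{-\ell}J.
\end{equation}
This is possible because changing $J$ by $2$ changes $\mu$ by $n$, while $2^{k-\ell}$ is superpolynomial in $n$. Mark $\mu$ of the indices $1,\ldots,J$, spaced as evenly as possible.

For $0\leq j\leq J$, let $N_j$ be $jn$ plus twice the number of marked indices up to $j$. Define $\delta_j\in[0,2|V|)$ by $\delta_j|K_1|\equiv N_j\pmod{2|V|}$, and put
\[
b_j=\frac{N_j-\delta_j|K_1|}{|V|},\qquad a_j=b_j+\delta_j.
\]
Then $b_j$ is even and $a_j|K_1|+b_j|K_0|=N_j$. Both sequences run from $0$ to $2^k$, with increments $p+O(|V|)$. For each $j\geq1$, take the cycles
\[
K_1+w_i\quad(a_{j-1}<i\leq a_j),\qquad K_0+w_i\quad(b_{j-1}<i\leq b_j),
\]
and join them as follows.
\begin{enumerate}
\item For consecutive translates of the same cycle, the first edge of one connector and the last edge of the next differ by the generator $t_3+w_i+w_{i+1}$. Replace them by the other two sides of the square that they span.
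\item Choose an $i$ that lies in both ranges. In the same way, use the last edge of the gate and the parallel edge of (P5), translated by $w_i$, to join the two resulting cycles.
\item If $j$ is marked, shortcut two copies of (P4). The two omitted points are called \emph{holes}.
\end{enumerate}
The result is a cycle of length $n$. Orient it along the gate used in (2), and call the first edge of this gate its \emph{initial edge}. Starting from this edge, all steps of type $A$ come before all steps of type $B$.

The number of times a generator is used varies by $O(|V|^2)$ among these $J$ cycles. Its parity does not vary. Indeed, the number of copies of $K_0$ is even, the number of copies of $K_1$ has the parity of $n$, and (1)--(3) change each count by an even number. Each cycle contains at least $p/2$ copies of every adjuster. So we can raise the count of each $g\neq t_1$ to its maximum over the cycles, after which the counts of $t_1$ agree as well. Let $n_g$ be the common count of $g$. The adjusters ensure that $n_g\geq p\geq n^{0.9}$.

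The translates of the $j$-th cycle by $\Gamma$ are called \emph{tiles}, and they form the $j$-th \emph{block}. We translate the holes likewise. The tiles and the holes partition $G$.

\subsubsection{Step 4: lifting}
Fix a labeling in which the class of $g$ has size $n_g$. An \emph{instance} is a device translated by some $u\in U$. By Step~2, its strands lie in distinct tiles of one block. Because of the spare edges, the instances in a block have at most $n_g$ directions labeled $g$ in total. Independently for each block, assign distinct coordinates with the correct labels to all these directions, uniformly at random.

Going around a kernel loop of the bus, from its first hub at position $u$, now adds a definite vector in the even-weight subspace $\ker_0h$ of $\ker h$. Let $U_1=\langle u_1,\ldots,u_{10\lambda}\rangle$.

\begin{claim}\label{claim:span}
The space $\ker h$ is spanned by vectors of weights $2$ and $3$, and contains vectors of weight $3$. Moreover, the assignment can be chosen so that, as $u$ ranges over any coset of $U_1$, the vectors added by the kernel loops span $\ker_0h$.
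\end{claim}

\begin{proof}
The unit vectors of $V$ and the generators $t_3+u$ form a basis of $G$. Hence $\ker h$ is spanned by pairs of coordinates from one class, together with triples labeled by a basic triangle or by $(t_1,t_2,t_1+t_2)$.

Fix a coset, a kernel loop, and a choice of distinct coordinates with the correct labels for its at most six directions. Each position involves at most three blocks, and each block is involved for $O(n)$ positions. So the coset has $n^8$ positions that involve disjoint sets of blocks. Each realizes our choice with probability at least $n^{-6}$, so all fail with probability at most $e^{-n^2}$. A union bound over at most $|U|n^7$ cases shows that we may assume every choice is realized in every coset.

Two choices that differ in one coordinate sum to a pair from one class, and every such pair arises in this way. The loops with three arcs give the sum of each basic triangle with $(t_1,t_2,t_1+t_2)$. These vectors span $\ker_0h$.
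\end{proof}

In each tile, extend the assignment to a bijection between its $n$ steps and the coordinates, respecting labels. Start at a vertex over the tile and follow the tile twice. This gives an isometric cycle, and $|\ker h|/2$ such cycles partition the vertices over the tile. The uncovered vertices are those over the holes. Call this set $Y^*$. It is balanced, since $\ker h$ has vectors of odd weight.

Let $o$ be a vertex over a hub. The instance at the position of $o$ identifies the directions of the hub's selector with coordinates. The paths $o+R(\emptyset,\emptyset)$ are subpaths of our cycles, and they are disjoint for different $o$. Replace them by $o+R(\xi,\emptyset)$, where $\xi$ is the restriction of $o$ to these coordinates. The same vertices are covered. The cycles remain isometric, because the same partition is used at $o$ and at its complement.

For an arc $z$ from this hub, we also call $o\to o+z$ an arc. To \emph{switch} along it means to replace $o+R(\xi,\emptyset)$ by $o+R(\xi,z)$. This replaces paths by equivalent ones, and makes them cover $o+z$ instead of $o$.

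\subsubsection{Step 5: long cycles}
In each tile choose $\ell$ sockets, and let $\Lambda$ be the span of their $\ell$ vectors $f+f'$. No selector with a strand in this tile uses these coordinates. So $\Lambda$ permutes the cycles over the tile by translation. The orbits have size $2^\ell$, because $\Lambda$ does not contain the all-ones vector. We merge each orbit into one queue cycle.

The vertices over the $64$ points of a chosen socket form $7$-dimensional subcubes. Each is traversed by two socket paths, which differ by $f+f'$ and have $16$ vertices in total. We may replace them by any two disjoint paths in the subcube that lead from the two starts to the two ends and have $16$ vertices in total. To see this, note that all these paths have odd length. So the newly used vertices can be matched to the abandoned ones, preserving parity. Each matched pair is joined by two arcs of (N5), and different pairs have different middle vertices. Switching along these arcs restores the partition of $Q_n\setminus Y^*$.

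We now specify the two paths in each subcube. At the start, three of $e_1,\ldots,e_5$ are all present or all absent. Choose three such coordinates by a rule that depends only on the five values up to complementation, and rename them $e_1,e_2,e_3$. Let both paths flip
\[
e_1,\ f,\ e_2,\ e_3,\ f',\ e_4,\ e_5.
\]
The cycles are still isometric and permuted by $\Lambda$.

Two cycles $C$ and $C+f+f'$ pass together through two complementary subcubes. In one of them, $e_1,e_2,e_3$ are absent at the start. We \emph{cross} the cycles there by replacing the first five flips of both paths according to the following table.
\[
\begin{array}{c|l}
\text{start}\cap\{f,f'\}&\text{new flips}\\ \hline
\{f\}& f,\ e_1,\ f,\ e_2,\ e_3\\
\{f'\}& e_1,\ e_2,\ f',\ e_3,\ f'\\ \hline
\{f,f'\}& f,\ e_1,\ f,\ e_2,\ f',\ e_3,\ f'\\
\emptyset& e_1,\ e_2,\ e_3
\end{array}
\]
In both cases the two new paths are disjoint and have ten steps in total. Each has the exit word of the old path with the same start, and the entrance word of the other old path. The two starting queues agree once their exit words are removed. By Remark~\ref{rmk:equiv}, each new path therefore ends with the final queue of the other old path.

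The cycles of an orbit are the vertices of an $\ell$-dimensional cube whose edges are the possible crossings. Cross along a spanning tree of this cube, and then make the compensating switches described above. Let $\cC$ be the resulting family of queue cycles, and put $M=|\cC|-1$ and $N=|Y^*|$. Then
\[
|\cC|=J\,|\Gamma|\,|\ker h|\,2^{-\ell-1},\qquad N=2\mu\,|\Gamma|\,|\ker h|.
\]
So $N$ is even, and $N=(100+o(1))n^2M$ by \eqref{eq:count}.

\subsection{Proof of Part (1)}
Steps 4 and 5 changed the paths only within strands, and no strand has steps of both types. So every step over the initial edge of a tile is a port. We identify a port with its first vertex.

Within a tile, the ports form a coset of $\ker h$. By Claim~\ref{claim:span}, we can connect the cycles of this tile by a tree whose edges are pairs of ports $x,x+\tau$ with $|\tau|\leq3$. Adding an element of $\Lambda$ to $x$, or complementing $x$, gives a pair of ports on the same two cycles.

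Next connect the tiles by a tree. Join the tiles of consecutive blocks that have the same translation in $\Gamma$, and connect the tiles of the first block. The initial edges of two joined tiles differ by an element of $U$ of weight $O(\lambda)$. This element is $h(\tau)$ for a set $\tau$ of $O(\lambda)$ coordinates with labels $t_3+u$ or $t_3$. Any port $x$ of the first tile, together with $x+\tau$, can serve for this edge.

For every vertex $x$, either $x$ or its complement is good. Thus each of the $M$ required edges has at least $2^\ell$ candidate bridges, and any choice of candidates gives a spanning tree on $\cC$. A vertex is the base of at most $n^3$ candidates. Say that two candidates conflict if their bases are within distance $\lambda^3$. The conflict graph has maximum degree $2^{O(\lambda^4)}$.

Haxell's theorem~\cite{haxell} states that if the vertices of a graph of maximum degree $d\geq1$ are partitioned into parts of size at least $2d$, then some independent set meets every part. Since $\ell=\lambda^5$, it gives the required bridges.

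\subsection{Proof of Part (2)}
It suffices to find $N$ disjoint directed paths of arcs from $Y$ to $Y^*$, using the spreaders and the bus. Switching along all their arcs then uncovers $Y$ and covers $Y^*$. By the integrality of maximum flows, it is enough to move one unit of mass from each vertex of $Y$, so that each vertex of $Y^*$ receives one unit and no vertex carries more than one unit in total.

Each arc of the network gives a bijection from the vertices over its tail to those over its head. This bijection preserves parity, and it is a translation on the vertices of any one position. Therefore, splitting mass evenly between two routes to the same hub does not increase its \emph{density}, by which we mean the largest mass on a vertex.

\emph{Spreading.} At stage $i$ of each spreader from $H$, send half of the mass directly to $c_i$. Send the other half through $d_i$ and once around the loop. No vertex carries more than one unit, as those over $d_i$ carry at most $1/2$ twice. The mass from one vertex of $Y$ is divided equally among $2^{\lambda^2}$ vertices with distinct positions, all within distance $O(\lambda^2)$ of it. Vertices of $Y$ that feed the same vertex thus belong to the same $Y_i$. Gather all the mass over one hub $r$ of the bus. Its density is at most
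\[
\varepsilon=200n^2\,|H|\,2^{-\lambda^2}.
\]

\emph{Mixing.} We travel between hubs of the bus along arcs of shift $0$. Take all the mass around $u$-loops so that the accumulated shift runs through $U_1$. At each value of this shift, visit every kernel loop and send half of the mass around it. Consider the mass that started from one vertex. All of it has the same position whenever it arrives at a loop, so by Claim~\ref{claim:span} it becomes uniform on a coset of $\ker_0h$.

Now, for each unit vector $u$ of $U$, send half of the mass around the $u$-loop, and finally return to $r$. The mass from one vertex is then uniform on the vertices over $r$ that have its parity. Since $Y$ is balanced, the total mass is uniform on the vertices over $r$. We used $n^{O(1)}$ moves, so each vertex over the bus has carried at most $n^{O(1)}\varepsilon=o(1)$.

\emph{Collecting.} Run the same procedure from $Y^*$ with all arcs reversed, starting with the spreader at the sink. The marked blocks are far more than $2^{\lambda^2}$ apart, so each coset of $\langle u_1,\ldots,u_{\lambda^2}\rangle$ contains the positions of at most two holes. The density after spreading is therefore at most $2^{1-\lambda^2}\leq\varepsilon$. Since $Y^*$ is balanced and $|Y^*|=|Y|$, mixing leads to the same uniform distribution over $r$.

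The first flow, followed by the reverse of the second, is the flow we need. This completes the proof of Lemma~\ref{lem:factor}.\qed

\section{Proof of Lemma~\ref{lem:link}}

The paths rewrite the queue many times, making a small change each time. If the queue is $\omega\gamma$, and $\omega'$ is a queue with no letter in $\gamma$, a \emph{replacement} of $\omega$ by $\omega'$ is a queue path from $\omega\gamma$ to $\gamma\omega'$.

\begin{claim}\label{claim:replace}
In each of the following cases there is a replacement during which at most three common letters of $\omega$ and $\omega'$ are absent at any time.
\begin{enumerate}
\item The first letter of $\omega'$ is not in $\omega$, and the common letters keep their order, except that one of them may move later.
\item The last letter of $\omega$ is not in $\omega'$, and the common letters keep their order.
\end{enumerate}
\end{claim}

\begin{proof}
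Case (2) follows from case (1) by reversing time and all words. In case (1), let the letters of $\omega'$ enter in order. Before each entrance, let just enough of $\omega$ exit for this letter and the next letter of $\omega'$ to be absent. At the end, let the rest of $\omega$ exit. The only common letters that can be absent are these two and the one that moves.

Suppose that a vertex repeats, and consider the first entrance between its two occurrences. That letter must also exit between them, and its exit precedes its entrance. But the preceding letter of $\omega'$ enters between these two steps, a contradiction.
\end{proof}

We construct the path from $x$ to $y'$. Let $\Delta=x+y'$. Then $h(\Delta)_V\in T$, and at most three coordinates of $\Delta$ have a label $g$ with $g_V\notin T$.

\subsection{Auxiliary Letters}
Take $32$ classes that witness that $x$ is good. In them, choose the following disjoint sets of coordinates, all outside $x\cup x'\cup y\cup y'$:
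\begin{itemize}
\item words $\rho,\rho'$, each with one letter from each of the first $11$ classes;
\item words $\sigma_1,\sigma_2$, each with one letter from each of the other $21$ classes;
\item sets $P_0,\ldots,P_{19}$ of size $\lceil n^{0.8}\rceil$ in the first class.
\end{itemize}
There is a sequence $z_1,z_2,\ldots$ of at least $n^{2.4}$ \emph{tags}, with $z_j\in P_{j\bmod20}$, in which no three consecutive terms recur. It is given by an Euler tour of the digraph whose vertices are the possible consecutive pairs and whose arcs are the possible consecutive triples. An interval of between $3$ and $19$ terms of this sequence is determined by its set of letters, since that set determines its first three terms.

\subsection{The Path}
Write the queue at $x$ as $\omega_1\omega_2$ and the queue at $y'$ as $\omega_1^*\omega_2^*$. We do this so that the first words have no letter of type $B$ and the second words have no letter of type $A$.

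First let $\rho$ enter. We then maintain two words, initially $(\omega_1,\omega_2\rho)$, through an even number of \emph{rounds}. A round replaces the first word, flips $\sigma_1$, replaces the second word, and flips $\sigma_2$. The words $\sigma_i$ enter in odd rounds and exit in even rounds, when they are at the front of the queue.

In every round but the last, each new word begins with one new tag and ends with two or three, taken in order from the sequence. Old tags are dropped. The other letters change as follows.
\begin{enumerate}
\item In the first round, delete the letters of $x\setminus y'$, and insert each letter of $y'\setminus x$ into the word that the splitting $\omega_1^*\omega_2^*$ prescribes.
\item For each neutral letter that is in the wrong word, delete it in one round and insert it into the other word in the next. In the same way, exchange each letter of $\rho$ for the letter of $\rho'$ in its class, which goes into the first word.
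\item Sort the two words into $(\rho'\omega_1^*,\omega_2^*)$, moving one letter later in each round. To do this, put the last letter in place, then the one before it, and so on.
\end{enumerate}
This takes at most $3n+1$ rounds. Pad with idle rounds, which change only the tags and the $\sigma_i$, so that there are at least $4n$ rounds. The last round only drops the tags and the $\sigma_i$. It uses Claim~\ref{claim:replace}(2), and all other rounds use Claim~\ref{claim:replace}(1). Finally let $\rho'$ exit. We arrive at the queue $\omega_1^*\omega_2^*$.

\subsection{No Vertex Repeats}
The tags present at any time form an interval of at most $12$ terms. If there are at least three, the vertex determines this interval. Otherwise we are before the end of the first replacement, or after the start of the last one. In the first case an interior vertex meets $\rho$ and misses $\rho'$, and in the second case the opposite holds. In each case the number of tags is monotone.

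So no tag is flipped between two equal vertices. Every replacement flips a tag, so the walk between them contains no complete replacement. It then contains no step outside the replacements, because the coordinate of such a step would be flipped only once. Hence it lies within one replacement, contradicting Claim~\ref{claim:replace}.

\subsection{The Path Stays in the Highway}
While $\rho$ first enters, and while $\rho'$ finally exits, the interior vertices have a nonzero $S$-component and zero $A$- and $B$-components. So they lie over $H$.

At any other time, the image of the current vertex under $h$ is the sum of $h(x)$, $h(\rho)$, the labels of the letters of $\sigma_1,\sigma_2$ that are present, and an error. The error comes from:
\begin{itemize}
\item the part $\Delta'$ of $\Delta$ that has been changed;
\item at most three absent common letters;
\item at most one neutral letter that has been deleted in (2) and awaits insertion;
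\item the tags, which contribute zero or one unit vector of $S$.
\end{itemize}
So the $S$-component of the error has weight at most $8$.

While the first word is being replaced, $\sigma_1$ and $\sigma_2$ together contribute zero. Hence the $S$-weight is between $3$ and $19$. No absent letter has type $B$, and $\Delta'$ either has no letter of type $B$ or equals $\Delta$. So the $B$-weight is at most $7$.

While the second word is being replaced, exactly one of $\sigma_1,\sigma_2$ is present. Hence the $S$-weight is at least $24$. No absent letter has type $A$, and neither does any letter of $\Delta\setminus\Delta'$. Since $h(\Delta)_A=0$, the $A$-weight is at most $7$.

While $\sigma_1$ or $\sigma_2$ is being flipped, both the $A$-weight and the $B$-weight are at most $7$, and the $S$-weight is at least $3$. In all cases the vertex lies over $H$. It also differs from $x$ in only $O(1)$ coordinates outside $x+y$, so it is within distance $2\lambda^2$ of $x$.

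\subsection{The Length}
A round has at most $2n$ steps, so with $4n$ rounds the path has length less than $9n^2$. A pair of idle rounds adds between $2$ and $4n$ steps. Ending a word with three tags instead of two adds exactly $2$ steps, and this can be done in more than $2n$ words. So the path can have any length in $[9n^2,200n^2]$ with the parity of $|x+y'|$.

Construct the path from $y$ to $x'$ in the same way, from the same $32$ classes but with disjoint auxiliary letters. Every interior vertex of either path contains an auxiliary letter of that path and none of the other, so the two paths are disjoint. Since $|x+y'|$ and $|y+x'|$ have the same parity, the lengths can be chosen to sum to $L+2$. This completes the proof of Lemma~\ref{lem:link}.\qed

\begin{thebibliography}{11}

\bibitem{bgmv}
S.~Brenner, P.~Gregor, T.~M\"utze, and F.~Verciani, \emph{On minimum Venn diagrams}, arXiv:2511.09230 (2025).

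\bibitem{cnds}
M.~Cooke, C.~North, M.~Dewar, and B.~Stevens, \emph{A note on Beckett-Gray codes and the relationship of Gray codes to data structures}, arXiv:1608.06001 (2016).

\bibitem{gg}
L.~Goddyn and P.~Gvozdjak, \emph{Binary Gray codes with long bit runs}, Electron. J. Combin. \textbf{10} (2003), R27.

\bibitem{haxell}
P.~E. Haxell, \emph{A note on vertex list colouring}, Combin. Probab. Comput. \textbf{10} (2001), 345--347.

\bibitem{knuth}
D.~E. Knuth, \emph{The Art of Computer Programming, Vol.~4A}, Addison-Wesley, 2011, Section 7.2.1.1.

\bibitem{mont}
R.~Montgomery, \emph{Spanning trees in random graphs}, Adv. Math. \textbf{356} (2019), 106793.

\bibitem{mutze}
T.~M\"utze, \emph{Combinatorial Gray codes---an updated survey}, Electron. J. Combin., Dynamic Survey DS26, second edition (2024).

\bibitem{mnw}
T.~M\"utze, J.~Nummenpalo, and B.~Walczak, \emph{Sparse Kneser graphs are Hamiltonian}, J. Lond. Math. Soc. \textbf{103} (2021), 1253--1275.

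\bibitem{ramras}
M.~Ramras, \emph{Symmetric vertex partitions of hypercubes by isometric trees}, J. Combin. Theory Ser.~B \textbf{54} (1992), 239--248.

\bibitem{rrs}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi, \emph{A Dirac-type theorem for 3-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\bibitem{sw}
J.~Sawada and D.~Wong, \emph{A fast algorithm to generate Beckett-Gray codes}, Electron. Notes Discrete Math. \textbf{29} (2007), 571--577.

\end{thebibliography}

\end{document}
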